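\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Asymptotic completeness for one-dimensional Vlasov--Poisson]
{Asymptotic completeness and the sharp scattering threshold for the
one-dimensional Vlasov--Poisson system with a repulsive harmonic potential}
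\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the long-time behavior of the one-dimensional Vlasov--Poisson system
with a repulsive harmonic potential for every bounded distribution of finite
mass and for both signs of the interaction. Each solution splits into finitely
many bound clusters and a radiation part that undergoes modified scattering. No
smallness, regularity or moment is assumed. Clusters require attraction, and we
find their exact minimal mass, which is that of a water-bag equilibrium. As a
consequence, the uniform modified scattering that Huang proved for repulsive
interactions holds for attractive ones up to and including an explicit
threshold, and the threshold is optimal.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:VP}
\pr_t\mu+v\pr_x\mu+(x+\lambda E[\mu])\pr_v\mu=0,\qquad
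E[\mu](t,x)=\frac12\iint_{\R^2}\sgn(x-y)\mu^2(t,y,v)\,dy\,dv .
\end{equation}
The phase-space density is $f=\mu^2$ and the spatial density is
$\rho=\int f\,dv=\pr_xE$. Particles repel one another if $\lambda>0$ and attract
one another if $\lambda<0$. The quantities
\[
M=\|\mu_0\|_{L^2}^2,\qquad h=\|\mu_0\|_{L^\infty}^2
\]
are conserved, and we always assume $M>0$. The substitution
\begin{equation}\label{eq:scale}
f\mapsto c^{-1}f(t,\ell x,\ell v),\qquad \lambda\mapsto c\ell\lambda
\qquad(c,\ell>0)
\end{equation}
preserves \eqref{eq:VP} and leaves $\lambda^2Mh$ unchanged.

When $\lambda<0$, gravity can balance the external force, and there are
compactly supported equilibria. These can be translated along any solution of
$\ddot x=x$. Large solutions therefore need not scatter. We determine what
happens instead, and at which size it starts to happen.

\subsection{Previous work}

Small solutions of the three-dimensional Vlasov--Poisson system scatter after a
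logarithmic correction \cite{CK16,IPWW22,FOPW23}; see \cite{Big26} for the
continuity of the wave operators. With the potential $-|x|^2/2$, the small-data
theory in dimensions $d\ge2$ is due to Velozo Ruiz and Velozo Ruiz \cite{VR24},
Bigorgne, Velozo Ruiz and Velozo Ruiz \cite{BVR25}, and Huang and Kwon
\cite{HK26}.

The closest result is that of Huang \cite{H26}, who treats \eqref{eq:VP} with
data satisfying $\la v\ra\mu_0\in L^2$ and
\begin{equation}\label{eq:smooth}
\mu_0\in C^1\cap L^2,\qquad
\|\la v\ra^3\mu_0\|_{L^\infty}+\|\la v\ra\nabla_{x,v}\mu_0\|_{L^\infty}<\infty .
\end{equation}
He proves uniform modified scattering at rate $e^{-t}$ for data of any size if
$\lambda>0$. For $\lambda<0$ he obtains it when
$|\lambda|\|\la v\ra^3\mu_0\|_{L^\infty}^2$ is sufficiently small. He also
constructs modified wave operators for both signs. We know of no earlier result
on the asymptotics of large attractive solutions of \eqref{eq:VP}, or of rough
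solutions for either sign. For a different model, the radial focusing Hartree
equation with an external Coulomb potential, a sharp mass threshold for modified
scattering was recently found by Xie \cite{X26}.

\subsection{Main results}

By a \emph{solution} we mean $\mu(t)=\mu_0\circ Z_t^{-1}$, $t\ge0$, where
$Z_t(z)=(X,V)(t,z)$ is continuous in $(t,z)$, each $Z_t$ is a measure-preserving
homeomorphism of $\R^2$, and
\[
\dot X=V,\qquad \dot V=X+\lambda E[\mu](t,X),\qquad Z_0(z)=z .
\]
This includes the classical solutions of \cite{H26}. We call $z$ a
\emph{label}. The threshold is the number
\begin{equation}\label{eq:cstar}
c_*=\min_{r\ge3/2}\cM(r),\qquad
\cM(r)=\int_0^r\frac{\varrho^2\,d\varrho}{\sqrt{Q_r(\varrho)}},\qquad
Q_r(\varrho)=\tfrac23(r^3-\varrho^3)-(r^2-\varrho^2).
\end{equation}
Substituting $\varrho=r\tau$ shows that $\cM$ is continuous on $[3/2,\infty)$,
tends to infinity, and has $\cM(3/2)=3$. So the minimum exists and $0<c_*\le3$.
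A rough quadrature gives $c_*\approx2.97$; we do not use this value.

To a Borel function $\Gamma(t,q)$ we attach the measure-preserving bijections
\begin{equation}\label{eq:Phi}
\Phi^\Gamma_t(q,p)=\big(q\cosh t-e^{-t}p-\Gamma(t,q),\
q\sinh t+e^{-t}p+\Gamma(t,q)\big).
\end{equation}
For $\Gamma=0$ these are free trajectories. We set $\sgn0=0$.

\begin{theorem}\label{thm:1}
Let $\lambda\in\R$ and $\mu_0\in L^2\cap L^\infty$. Then \eqref{eq:VP} has a
unique global solution. There are an integer $N\ge0$, numbers $a_1<\dots<a_N$, a
Borel partition $\R^2=\mathcal R\cup\cC_1\cup\dots\cup\cC_N$ with
$m_j=\int_{\cC_j}\mu_0^2>0$, and a profile $\mu_\infty\in L^2\cap L^\infty$ such
that, with
\begin{equation}\label{eq:Einf}
E_\infty=E[\mu_\infty]+\frac12\sum_{j=1}^Nm_j\sgn(\cdot-a_j),
\end{equation}
the following statements hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Confinement of the clusters.} Put
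$x_j(t)=\frac12a_je^t-\lambda E_\infty(a_j)$. For $z\in\cC_j$,
\[
\limsup_{t\to\infty}\big(|X(t,z)-x_j(t)|+|V(t,z)-\dot x_j(t)|\big)
\le\tfrac12|\lambda|m_j .
\]
\item \emph{Minimal mass.} If $\lambda\ge0$, then $N=0$. If $\lambda<0$, then
$\lambda^2m_jh\ge c_*$, with strict inequality unless $\mu_0^2\in\{0,h\}$ a.e.\
on $\cC_j$. In particular $N\le\lambda^2Mh/c_*$.
\item \emph{Scattering of the radiation.} Let
$\mu^{\rm rad}(t)=(\one_{\mathcal R}\mu_0)\circ Z_t^{-1}$. There is a bounded
Borel function $\Gamma$, with $\Gamma(t,q)\to\frac\lambda2E_\infty(q)$ as
$t\to\infty$ for $q\notin\{a_1,\dots,a_N\}$, such that
\begin{equation}\label{eq:scat}
\lim_{t\to\infty}\|\mu^{\rm rad}(t)\circ\Phi_t^\Gamma-\mu_\infty\|_{L^r}=0,
\qquad 2\le r<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem concerns the explicit correction of \cite{H26},
\[
\Gamma_0(t,q)=\frac\lambda2(1-e^{-2t})E_\infty(q).
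\]

\begin{theorem}\label{thm:2}
Let $\lambda\in\R$ and $\mu_0\in L^2\cap L^\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Suppose that
\begin{equation}\label{eq:half}
\iint_{\R^2}\frac{\la x-v\ra^{1/2}}{\la x+v\ra^{1/2}}\,\mu_0^2\,dx\,dv<\infty .
\end{equation}
Then \eqref{eq:Einf} and \eqref{eq:scat} hold with $\Gamma=\Gamma_0$, after
$\mu_\infty$ is translated in $p$ by a function of $q$. Condition
\eqref{eq:half} follows from $|v|^{1/4}\mu_0\in L^2$, and also from
\eqref{eq:smooth}.
\item Suppose that \eqref{eq:smooth} holds. If $N=0$, then the profile in (i)
satisfies $E_\infty=E[\mu_\infty]$ and
\begin{equation}\label{eq:unif}
\|\mu(t)\circ\Phi_t^{\Gamma_0}-\mu_\infty\|_{L^\infty}\les e^{-t}.
\end{equation}
This is the case whenever
\begin{equation}\label{eq:range}
\lambda\ge0\qquad\text{or}\qquad
\lambda^2\|\mu_0\|_{L^2}^2\|\mu_0\|_{L^\infty}^2\le c_* .
\end{equation}
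If $N\ge1$, then there is no $\Gamma$ for which $\mu(t)\circ\Phi^\Gamma_t$
converges in $L^\infty$ to an element of $L^2$.
\end{enumerate}
\end{theorem}

Neither the constant $c_*$ nor the exponent $1/2$ can be improved.

\begin{theorem}\label{thm:3}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\lambda<0$. For every $N\ge1$ there is a solution with $N$ clusters
and $\lambda^2Mh=Nc_*$. For every $c>c_*$ there is a nonzero stationary solution
in $C_c^\infty$ with $\lambda^2Mh<c$.
\item Let $\lambda>0$. There is a smooth $\mu_0\in L^2\cap L^\infty$, with
$\la(x,v)\ra^\theta\mu_0^2\in L^1$ for all $\theta<1/2$, such that
$\mu(t)\circ\Phi^{\Gamma_0}_t$ has no limit in $L^2$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Estimate \eqref{eq:unif} is the conclusion of \cite[Theorem 1]{H26}.
Theorem \ref{thm:2} characterizes the data in that class for which it holds, and
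\eqref{eq:range} is the full range of $\lambda^2Mh$ in which it holds for all of
them. The smallness condition in \cite{H26} does not involve $M$. It is a
separate sufficient condition for $N=0$.
\item Theorem \ref{thm:1} is asymptotic completeness in the sense of classical
many-body scattering. We do not prove that a cluster relaxes to an equilibrium,
and we do not construct solutions from prescribed rough profiles.
\end{enumerate}
\end{remark}

\subsection{Difficulties and ideas of the proof}

The large-data argument of \cite{H26} rests on the monotonicity of a solution of
a forced Burgers equation. For $\lambda<0$ that monotonicity is lost and shocks
can form. We work with characteristics instead. The main object is the limit
$a(z)=\lim e^{-t}(X+V)$, together with the image $\nu$ of the mass under $a$. It
plays the role of the asymptotic velocity in many-body scattering \cite{DG97}.
The clusters are the atoms of $\nu$.

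\subsubsection*{Local smoothing}
For our data $\rho(t)$ is merely integrable. However, its time integral along a
characteristic is bounded on unit intervals, and it is small at late times if
$\nu$ has little mass nearby. We prove this with a multiplier of the type used
in the moment lemmas of Lions and Perthame \cite{LP92}. The bound replaces the
bounded density required in the stability estimate of Hauray \cite{Hau13}, and
so gives well-posedness.

\subsubsection*{The mass of a cluster}
We use a virial identity whose weight is an arbitrary concave function of the
mass coordinate. After averaging in time, it says that the least pressure
compatible with $f\le h$ is a subsolution of the equation for water-bag
equilibria. (Water-bags are densities with values in $\{0,h\}$; see
\cite{HF67}.) Monotone iteration \cite{Sat72} then produces an equilibrium whose
mass is at most that of the cluster.

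\subsubsection*{Asymptotic behavior}
Away from the atoms, nearby characteristics separate exponentially. It follows
that the density is integrable in time along almost every radiating
characteristic. We then measure trajectories against those issued from the line
$\{v=0\}$. This is a Lagrangian form of the Burgers correction of \cite{H26},
and more generally of H\"ormander's Hamilton--Jacobi modifiers \cite{Hor76}. By
selecting one branch we make it meaningful after shocks. For the rate $e^{-t}$
we use the cancellation, found in \cite{H26}, between the first correction to
the field and the displacement of its argument.

\subsection{Organization}
Section \ref{sec:pre} contains the smoothing estimate and some facts about a
linear ODE. Clusters are studied in Section \ref{sec:cl} and the rest of $\nu$
in Section \ref{sec:nu}. Section \ref{sec:scat} proves Theorem \ref{thm:1} and
Theorem \ref{thm:2}(i). Section \ref{sec:unif} proves Theorem \ref{thm:2}(ii),
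and Section \ref{sec:opt} proves Theorem \ref{thm:3}. Existence and uniqueness
are shown in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $f_0=\mu_0^2$ and $\Lambda=|\lambda|M$. Implicit constants may depend
on $\lambda$ and $\mu_0$, and further dependence is shown by subscripts. The
Lebesgue measure of a set $S$ is $|S|$, and its mass is $\int_Sf_0$. For a
measure $\nu$ on $\R$ we put $\nu(q;r)=\nu([q-r,q+r])$. Finally,
$\rho_r(t,x)=\frac1{2r}\int_{x-r}^{x+r}\rho(t,y)\,dy$.

\subsection{Hyperbolic coordinates}
For a label $z=(x,v)$ let $u=X+V$, $w=X-V$ and
\[
G(t,z)=E(t,X(t,z))=\frac12\int\sgn\big(X(t,z)-X(t,z')\big)f_0(z')\,dz' .
\]
Then $|\lambda G|\le\Lambda/2$, $\dot u=u+\lambda G$ and $\dot w=-w-\lambda G$.
Hence $a_t(z)=e^{-t}u(t,z)$ converges uniformly to a continuous function $a(z)$,
and
\begin{equation}\label{eq:uw}
u(t)=e^ta-\lambda\int_t^\infty e^{t-s}G\,ds,\qquad
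w(t)=e^{-t}(x-v)-\lambda\int_0^te^{s-t}G\,ds .
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|a_t-a|\le\tfrac12\Lambda e^{-t},\qquad |2X-e^ta-e^{-t}(x-v)|\le\Lambda .
\end{equation}
Let $\nu$ be the image of $f_0\,dz$ under $a$. From now on we \emph{define}
\[
E_\infty(q)=\frac12\int\sgn(q-q')\,d\nu(q'),
\]
and we verify \eqref{eq:Einf} later. If $q$ is not an atom of $\nu$, then
\eqref{eq:crude} and dominated convergence give, for every $R>0$,
\begin{equation}\label{eq:Econv}
\sup_{|y|\le R}\big|E(t,\tfrac12e^tq+y)-E_\infty(q)\big|\to0\qquad(t\to\infty).
\end{equation}

\subsection{Local smoothing}

\begin{lemma}\label{lem:smooth}
Let $\gamma\in C^2([0,\infty))$ satisfy $|\ddot\gamma-\gamma|\le\Lambda/2$, and
let $b=\lim e^{-t}(\gamma+\dot\gamma)$. For $n\ge0$, $0<r\le1$ and
$L\ge1+\Lambda$,
\[
\int_n^{n+1}\rho_r(t,\gamma(t))\,dt\les\nu(b;2Le^{-n})^{1/3}+L^{-1}.
\]
For all $r>0$, the left side is bounded by a constant depending only on upper
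bounds for $|\lambda|$, $M$ and $h$.
\end{lemma}

\begin{proof}
Let $D=X(t,z)-\gamma(t)$, so that $|\ddot D-D|\le\Lambda$. Let
$\chi(y)=\max(-1,\min(1,y))$. Since $\chi(D/r)D\ge0$, we have for a.e.\ $t$
\[
\frac d{dt}\big[\chi(D/r)\chi(\dot D)\big]
\ge\frac1r\one_{|D|\le r}\min(\dot D^2,|\dot D|)-\Lambda .
\]
Consequently, for each $z$,
\begin{equation}\label{eq:mult}
\frac1r\int_n^{n+1}\one_{|D|\le r}\min(\dot D^2,|\dot D|)\,dt\le2+\Lambda .
\end{equation}
The quantity to be estimated is
$\frac1{2r}\int_n^{n+1}\int\one_{|D|\le r}f_0\,dz\,dt$. Put
$m=\nu(b;2Le^{-n})$, fix $\varepsilon\in(0,1]$, and split the integral according
to the size of $\dot D$.

Since $Z_t$ preserves area, the region $|\dot D|\le\varepsilon$ contributes at
most $2h\varepsilon$. By \eqref{eq:mult}, the region $|\dot D|>L$ contributes at
most $(2+\Lambda)M/L$. In the remaining region,
\[
e^t|a(z)-b|\le|D+\dot D|+\Lambda\le2L ,
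\]
so only labels of total mass at most $m$ occur. By \eqref{eq:mult} they
contribute at most $(2+\Lambda)m\varepsilon^{-2}$. Optimizing in $\varepsilon$
gives the first claim. The second follows by taking $\varepsilon=1$ if $r\le1$,
and from $\rho_r\le M/2$ if $r>1$.
\end{proof}

For two labels $z,z'$, the difference $D=X(t,z)-X(t,z')$ solves
\begin{equation}\label{eq:D}
\ddot D=(1+k)D,\qquad k=k_{z,z'}(t)=\lambda\,\frac{G(t,z)-G(t,z')}{D(t)},
\end{equation}
where we set $k=0$ when $D=0$.

\begin{lemma}\label{lem:k}
Let $a^\theta=\theta a(z)+(1-\theta)a(z')$ and $\ell_n=2(1+\Lambda)e^{-n/2}$.
Then
\[
\int_n^{n+1}|k_{z,z'}|\,dt\les
\Big(\int_0^1\nu(a^\theta;\ell_n)\,d\theta\Big)^{1/3}+e^{-n/2}.
\]
The left side is also bounded in terms of upper bounds for $|\lambda|$, $M$, $h$
alone.
\end{lemma}

\begin{proof}
Let $\gamma^\theta=\theta X(\cdot,z)+(1-\theta)X(\cdot,z')$. If $D(t)\ne0$, then
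$k(t)=\lambda\lim_{r\to0}\int_0^1\rho_r(t,\gamma^\theta(t))\,d\theta$. Apply
Fatou's lemma, then Lemma \ref{lem:smooth} with $L=(1+\Lambda)e^{n/2}$, then
Jensen's inequality.
\end{proof}

\subsection{ODE estimates}

\begin{lemma}\label{lem:ode}
Let $k\in L^1_{\rm loc}$ and $\ddot D=(1+k)D$. Put $U=e^t(D+\dot D)$ and
$W=e^t(D-\dot D)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $s\le t$ and $\omega=\int_s^t|k|$. Then
$|U(s)|+|W(s)|\le e^\omega(|U(t)|+|W(t)|)$. If $U(t)=0$, then
\[
|U(s)|+|W(s)-W(t)|\le(e^\omega-1)|W(t)| .
\]
\item Let $T\ge2$ be an integer, and assume $\int_n^{n+1}|k|\le\frac1{10}$ for
all integers $n\ge T$. If $D(T)>0$ and $\dot D(T)=D(T)\tanh T$, then $D>0$ on
$[T,\infty)$ and
\[
\Big|\frac{\dot D(t)}{D(t)}-1\Big|
\le\frac{e^{T-t}}{10}+\int_T^te^{s-t}|k|\,ds\le\frac12\qquad(t\ge T).
\]
\item Assume that $\int_T^\infty|k|\le\frac14$ and that $kD$ is bounded. Let
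$A=\lim e^{-t}(D+\dot D)$ and $B=W(T)$, and assume $A\ne0$. For $t\ge T$,
\[
\sgn D(t)=\sgn A\ \text{ if }|A|e^{2t}>2|B|,\qquad
\sgn D(t)=\sgn B\ \text{ if }|B|>2|A|e^{2t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\dot U=2U+\frac k2(U+W)$ and $\dot W=-\frac k2(U+W)$. Hence
\[
|U(s)-e^{2(s-t)}U(t)|+|W(s)-W(t)|\le\int_s^t|k|(|U|+|W|)\,d\tau ,
\]
and Gr\"onwall's inequality gives both statements.

(b) The function $y=\dot D/D-1$ solves $\dot y=-(2+y)y+k$, and
$|y(T)|\le\frac1{10}$. As long as $|y|\le1$, Duhamel's formula gives the first
inequality. The integral in it is at most $\frac3{10}$, so the bound persists
for all time.

(c) Integrating the equations for $D\pm\dot D$ gives
\[
2D(t)=Ae^t+Be^{-t}-\int_T^\infty e^{-|t-s|}k(s)D(s)\,ds .
\]
Let $\phi(t)=|A|e^t+|B|e^{-t}$, so that $e^{-|t-s|}\phi(s)\le\phi(t)$. The
number $S=\sup_{t\ge T}|D|/\phi$ is finite and satisfies $2S\le1+S/4$. Thus
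$S\le1$ and $|2D-Ae^t-Be^{-t}|\le\phi/4$, which implies the claim.
\end{proof}

\section{Bound clusters}\label{sec:cl}

Let $\cK$ be the inverse of $-d^2/d\sigma^2$ on $(-\frac12,\frac12)$ with
Dirichlet conditions. Its kernel satisfies
\begin{equation}\label{eq:green}
(\tfrac14-\sigma^2)(\tfrac14-\tau^2)\le\cK(\sigma,\tau)\le\tfrac14-\tau^2,
\qquad \cK1=\tfrac12(\tfrac14-\sigma^2).
\end{equation}
The map $\cT_\kappa P=\cK[\kappa-(12P)^{-1/3}]$ is increasing in $P$.

\begin{lemma}\label{lem:sub}
Let $P\ge0$ be bounded, with $(\frac14-\sigma^2)P^{-1/3}\in L^1$, and suppose
that $P\le\cT_\kappa P$ a.e. Then $\kappa>0$ and $\kappa^2\ge c_*$. If
$P\ne\cT_\kappa P$, then $\kappa^2>c_*$.
\end{lemma}

\begin{proof}
If $\kappa\le0$, then $\cT_\kappa P<0$, so $\kappa>0$. The iterates
$\cT_\kappa^nP$ increase and are bounded by $\kappa\cK1$. By \eqref{eq:green}
and dominated convergence, they tend to a fixed point $P_\infty\ge P$, which is
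continuous on $[-\frac12,\frac12]$ and vanishes at the endpoints.

Take a component of $\{P_\infty>0\}$ and put
$\hat P(\sigma)=\kappa^3P_\infty(\sigma/\kappa^2)$. This is a positive classical
solution of $\hat P''=(12\hat P)^{-1/3}-1$ on an interval of length at most
$\kappa^2$, and it vanishes at both ends. Write $\hat P=\varrho^3/12$ and
$r=\max\varrho$. Multiplying the equation by $\hat P'$ and integrating gives
$(\hat P')^2=\frac14Q_r(\varrho)$. Thus $Q_r(0)\ge0$, that is, $r\ge3/2$. Since
$Q_r'=2\varrho(1-\varrho)$, we have $Q_r>0$ on $(0,r)$, and $\hat P$ is strictly
monotone on each side of its maximum. The interval therefore has length
\[
2\int_0^r\frac{\frac14\varrho^2\,d\varrho}{\frac12\sqrt{Q_r(\varrho)}}
=\cM(r)\ge c_* .
\]

Suppose finally that $P_1=\cT_\kappa P$ differs from $P$. By \eqref{eq:green},
there is $\varepsilon>0$ with
\[
\cT_\kappa P_1-P_1=\cK\big[(12P)^{-1/3}-(12P_1)^{-1/3}\big]\ge\varepsilon\cK1 .
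\]
Hence $P_1\le\cT_{\kappa-\varepsilon}P_1$, and the first part gives
$\kappa-\varepsilon\ge\sqrt{c_*}$.
\end{proof}

\begin{proposition}\label{prop:cl}
Suppose that $\nu(\{b\})=m>0$. Put $\cC=a^{-1}(b)$ and
$Y(t,z)=X(t,z)-\frac12be^t+\lambda E_\infty(b)$. Then
\begin{equation}\label{eq:conf}
|Y|+|\dot Y|\le\tfrac12|\lambda|m+o(1)\qquad(t\to\infty),
\end{equation}
uniformly on bounded subsets of $\cC$. Moreover $\lambda<0$ and
$\lambda^2mh\ge c_*$. The last inequality is strict unless $f_0\in\{0,h\}$ a.e.\
on $\cC$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Confinement.}
Let $E^\cC$ be the field generated by the labels in $\cC$. If $z'\notin\cC$,
then by \eqref{eq:crude} the sign of $X(t,z)-X(t,z')$ is eventually that of
$b-a(z')$, uniformly for $z$ in a bounded subset of $\cC$. By dominated
convergence, uniformly for such $z$,
\begin{equation}\label{eq:Y}
\ddot Y-Y=\lambda(G-E_\infty(b))=\lambda E^\cC(t,X)+o(1).
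\end{equation}
Now $|E^\cC|\le m/2$, while $Y+\dot Y=u-e^tb+\lambda E_\infty(b)$ and
$Y-\dot Y=w+\lambda E_\infty(b)$. So \eqref{eq:uw} bounds both
$|Y\pm\dot Y|$ by $\frac12|\lambda|m+o(1)$. This is \eqref{eq:conf}.

\smallskip\noindent\textbf{Step 2. Truncation.}
By \eqref{eq:scale} we may assume $m=h=1$. For large $n$, take the part of $f$
with labels in $\cC\cap\{|z|\le n\}$, in the variables $(Y,\dot Y)$. Its mass
tends to one. Dilate phase space, by a factor tending to one, so that the mass
is exactly one, and call the result $g=g_n$. Then $0\le g\le1$.

By \eqref{eq:conf} and \eqref{eq:Y}, there are $R>0$, times $T_n$ and numbers
$\varepsilon_n\to0$ with the following property. For $t\ge T_n$, $g(t)$ is
supported in $|x|+|v|\le R$ and solves
\[
\pr_tg+v\pr_xg+\pr_v\big[(x+\lambda F+e)g\big]=0,\qquad
F(t,x)=\frac12\iint\sgn(x-y)g\,dy\,dv,
\]
where $|e(t,x)|\le\varepsilon_n$ on the support of $g$.

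In the rest of this proof, $\rho$, $j$, $\Pi$ denote the integrals in $v$ of
$g$, $vg$, $v^2g$. Where $\rho>0$, put $\bar v=j/\rho$ and
$p=\Pi-j^2/\rho=\int(v-\bar v)^2g\,dv$. All these functions are bounded
uniformly in $n$ and $t\ge T_n$. With $d=\int g(1-g)\,dv\le\rho$, we have
\begin{equation}\label{eq:gap}
\begin{aligned}
p-\frac{\rho^3}{12}
&=\int\Big((v-\bar v)^2-\frac{\rho^2}4\Big)
\big(g-\one_{|v-\bar v|\le\rho/2}\big)\,dv\\
&\ge\int\Big(|v-\bar v|-\frac\rho2\Big)^2g(1-g)\,dv\ge\frac{d^3}8 .
\end{aligned}
\end{equation}
The last inequality holds because $g(1-g)\le\frac14$, so the set where
$\big||v-\bar v|-\rho/2\big|\le d/2$ contributes at most $d/2$ to
$\int g(1-g)\,dv$.

\smallskip\noindent\textbf{Step 3. A virial identity in the mass coordinate.}
Let $\psi\in C^2([-\frac12,\frac12])$ be concave with $\psi(\pm\frac12)=0$, and
set $\mathcal I(t)=-\int\psi'(F)j\,dx$. Then $|\mathcal I|\le R\|\psi'\|_\infty$.
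The function $F$ is Lipschitz, with $\pr_xF=\rho$ and $\pr_tF=-j$. We may
therefore test the momentum equation
$\pr_tj+\pr_x\Pi=\rho(x+\lambda F+e)$ against $\psi'(F)$. This gives
\[
\dot{\mathcal I}=-\int\psi''(F)\,p\rho\,dx
-\int\psi'(F)(x+\lambda F+e)\rho\,dx .
\]
The map $x\mapsto\sigma=F(t,x)$ sends $\rho\,dx$ to Lebesgue measure on
$(-\frac12,\frac12)$, and it is injective off a set of zero mass. Regarding
$\rho$ and $p$ as functions of $(t,\sigma)$, we have
\[
-\int\psi'(F)x\rho\,dx=\int\psi(F)\,dx\ge\int\frac\psi\rho\,d\sigma,\qquad
-\int\psi'(F)F\rho\,dx=\int\psi\,d\sigma .
\]
Hence
\begin{equation}\label{eq:vir}
\dot{\mathcal I}\ge\int\Big(-\psi''p+\frac\psi\rho+\lambda\psi\Big)d\sigma
-\varepsilon_n\|\psi'\|_\infty .
\end{equation}

\smallskip\noindent\textbf{Step 4. Time averages.}
Let $P_n(\sigma)$ and $H_n(\sigma)$ be the averages of $\rho^3/12$ and of
$p-\rho^3/12$ over $t\in[T_n,T_n+n]$, at fixed $\sigma$. They are nonnegative
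and uniformly bounded. Along a subsequence they converge weak-$*$ to functions
$P$ and $H$. By Jensen's inequality, the average of $1/\rho$ is at least
$(12P_n)^{-1/3}$. The functional $P\mapsto\int\psi(12P)^{-1/3}$ is convex and
lower semicontinuous on $L^2$, hence weakly lower semicontinuous. Averaging
\eqref{eq:vir} and letting $n\to\infty$ yields
\[
\int\Big(-\psi''(P+H)+\psi\big[(12P)^{-1/3}+\lambda\big]\Big)d\sigma\le0 .
\]
The choice $\psi=\frac14-\sigma^2$ gives the integrability required in Lemma
\ref{lem:sub}. The choice $\psi=\cK\chi$, with $\chi\ge0$ continuous and
arbitrary, gives
\[
P+H\le\cT_{-\lambda}P\quad\text{a.e.}
\]
By Lemma \ref{lem:sub}, $\lambda<0$ and $\lambda^2\ge c_*$, with strict
inequality if $H\ne0$. Finally, \eqref{eq:gap} and H\"older's inequality give,
at each time,
\[
\int\Big(p-\frac{\rho^3}{12}\Big)d\sigma\ge\frac18\int d^4\,dx
\ge\frac1{64R^3}\Big(\iint g(1-g)\,dx\,dv\Big)^4 .
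\]
The last integral is independent of $t$ and tends to $\int_\cC f_0(1-f_0)$ as
$n\to\infty$. So $H\ne0$ unless $f_0\in\{0,1\}$ a.e.\ on $\cC$.
\end{proof}

Thus $\nu$ has finitely many atoms $a_1<\dots<a_N$. We define
$\cC_j=a^{-1}(a_j)$ and $\mathcal R=\R^2\setminus\bigcup_j\cC_j$.

\section{Asymptotics for the mass distribution}\label{sec:nu}

Given $T$, we use new coordinates $(\xi,\eta)$ for a label $z$, defined by
\begin{equation}\label{eq:xieta}
Z_T(z)=(\xi\cosh T+\eta\sinh T,\ \xi\sinh T+\eta\cosh T).
\end{equation}
The map $z\mapsto(\xi,\eta)$ preserves area, and $|(\xi,\eta)-z|\les_T1$ by
\eqref{eq:uw}.

\begin{lemma}\label{lem:holder}
Let $K$ be a closed interval, possibly unbounded, that contains no atom of
$\nu$. There is an integer $T\ge2$ such that $\int_n^{n+1}|k_{z,z'}|\le\frac1{10}$
whenever $n\ge T$ and $a(z),a(z')\in K$. For this $T$, every $\eta\in\R$, and
every interval $I\subset K$ with $0<|I|\le1$,
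\[
\operatorname{diam}\{\xi:a(\xi,\eta)\in I\}\les_K|I|^{1/2}.
\]
\end{lemma}

\begin{proof}
Since $\nu$ is finite and has no atom in the closed set $K$, we have
$\sup_{q\in K}\nu(q;\ell)\to0$ as $\ell\to0$. Lemma \ref{lem:k} then provides
$T$. Consider labels $(\xi,\eta)$ and $(\xi',\eta)$ in $a^{-1}(I)$, with
$\xi>\xi'$. Their difference $D$ satisfies the hypotheses of Lemma
\ref{lem:ode}(b). Together with \eqref{eq:crude}, this gives
\[
e^{(t-T)/2}(\xi-\xi')\le D(t)+\dot D(t)\le e^t|I|+\Lambda\qquad(t\ge T).
\]
Take $t=T-\log|I|$.
\end{proof}

Call $q\in\R$ \emph{regular} if $C_q:=\sup_{r>0}r^{-1/4}\nu(q;r)<\infty$.
Regular points form a Borel set, and they are not atoms.

\begin{lemma}\label{lem:reg}
Lebesgue-a.e.\ $q\in\R$ is regular, and $a(z)$ is regular for Lebesgue-a.e.\
$z\in\mathcal R$. Moreover, $|a^{-1}(q)|=0$ if $q$ is not an atom.
\end{lemma}

\begin{proof}
Let $S_i$ be the union of the dyadic intervals $I$ of length $2^{-i}$ with
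$\nu(3I)>2^{-i/4}$. There are at most $3M2^{i/4}$ such intervals. Every
irregular point lies in infinitely many $S_i$, and $\sum_i|S_i|<\infty$. If $K$
is a compact interval without atoms and $R>0$, Lemma \ref{lem:holder} gives
\[
\big|\{(\xi,\eta):a\in S_i\cap K,\ |\eta|\le R\}\big|\les_KR\,2^{i/4}2^{-i/2},
\]
which is also summable. Countably many such $K$ cover
$\R\setminus\{a_1,\dots,a_N\}$, so the Borel--Cantelli lemma proves the first
two claims. The third follows from Lemma \ref{lem:holder} with $|I|\to0$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $q$ be regular, let $0\le s\le t\le\infty$, and suppose that
$|a(z)-q|\le\Lambda e^{-t}$. Then, for every label $z'$,
\[
\int_s^t|k_{z,z'}|\,d\tau\les_{C_q}e^{-s/24}.
\]
\end{proposition}

\begin{proof}
Let $n\le t$ be an integer and $\delta=|a(z)-a(z')|$. A given point lies within
$\ell_n$ of $a^\theta$ for a set of $\theta\in[0,1]$ of measure at most
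$\min(1,2\ell_n/\delta)$. Since $|a(z)-q|\le\ell_n$, this set is empty unless
the point is within $\delta+2\ell_n$ of $q$. By Fubini's theorem,
\[
\int_0^1\nu(a^\theta;\ell_n)\,d\theta
\le C_q\min\Big(1,\frac{2\ell_n}\delta\Big)(\delta+2\ell_n)^{1/4}
\les C_q\ell_n^{1/4}.
\]
Lemma \ref{lem:k} gives $\int_n^{n+1}|k|\les_{C_q}e^{-n/24}$, and we sum over
$n$.
\end{proof}

\section{Modified scattering}\label{sec:scat}

\subsection{The correction}
For $t\in[0,\infty]$, with $a_\infty=a$, the function $y\mapsto a_t(y,0)-y$ is
continuous and bounded by $\Lambda/2$. Define
\[
y_t(q)=\min\{y:a_t(y,0)\ge q\},\qquad z_{t,q}=(y_t(q),0),\qquad
z_q=z_{\infty,q}.
\]
Then $a_t(z_{t,q})=q$. The function $y_t(q)$ is lower semicontinuous in $(t,q)$
and nondecreasing in $q$. By \eqref{eq:crude},
\begin{equation}\label{eq:squeeze}
y_\infty(q-\tfrac12\Lambda e^{-t})\le y_t(q)\le
y_\infty(q+\tfrac12\Lambda e^{-t}).
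\end{equation}
Let $\cG$ be the set of regular points at which $y_\infty$ is continuous, and
let $S=a^{-1}(\cG)\subset\mathcal R$. A monotone function has countably many
discontinuities, so Lemma \ref{lem:reg} shows that $\R\setminus\cG$ and
$\mathcal R\setminus S$ are null sets. We put
\[
\Gamma(t,q)=V(t,z_{t,q})-q\sinh t
=\frac{e^{-t}}2\big(q-y_t(q)\big)+\frac\lambda2\int_0^te^{s-t}G(s,z_{t,q})\,ds,
\]
where the second equality follows from \eqref{eq:uw}. Clearly
$|\Gamma|\le\Lambda/2$. For $s\le t$ we have
$|2X(s,z_{t,q})-e^sq|\les_q1$. So \eqref{eq:Econv} gives
$\Gamma(t,q)\to\frac\lambda2E_\infty(q)$ whenever $q$ is not an atom.

The map $\Psi_t=(\Phi^\Gamma_t)^{-1}\circ Z_t$ is a measure-preserving
bijection. By \eqref{eq:Phi}, $\Psi_t(z)=(q,p)$ if and only if
\begin{equation}\label{eq:Psi}
u(t,z)=u(t,z_{t,q})=e^tq,\qquad e^t\big(w(t,z)-w(t,z_{t,q})\big)=-2p .
\end{equation}

\begin{proposition}\label{prop:Psi}
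As $t\to\infty$, $\Psi_t$ converges pointwise on $S$ to a measure-preserving
bijection $\Psi:S\to\cG\times\R$. It is given by
\begin{equation}\label{eq:limit}
\Psi(z)=(q,p),\qquad q=a(z),\qquad
p=-\frac12\lim_{s\to\infty}e^s\big(w(s,z)-w(s,z_q)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $q\in\cG$. Consider times $t_n\to\infty$ and labels $z_n$ with
$\Psi_{t_n}(z_n)=(q_n,p_n)$ and $|q_n-q|\le\frac12\Lambda e^{-t_n}$. By
\eqref{eq:squeeze}, $z_n^\circ:=z_{t_n,q_n}\to z_q$. By \eqref{eq:crude},
$|a(z_n)-q|\le\Lambda e^{-t_n}$. Proposition \ref{prop:decay}, Lemma
\ref{lem:ode}(a) and \eqref{eq:Psi} now give, for $s\le t_n$,
\begin{equation}\label{eq:star}
e^s|u(s,z_n)-u(s,z_n^\circ)|
+\big|e^s\big(w(s,z_n)-w(s,z_n^\circ)\big)+2p_n\big|\les_qe^{-s/24}|p_n| .
\end{equation}
Taking $s=0$, we see that $(z_n)$ is bounded if $(p_n)$ is. Taking $s$ large and
fixed, we see that $(p_n)$ is bounded if $(z_n)$ is. Any limit point $(z,p)$ of
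$(z_n,p_n)$ satisfies $a(z)=q$ and, by \eqref{eq:star},
\begin{equation}\label{eq:2star}
e^s\big(u(s,z)-u(s,z_q)\big)\to0,\qquad
e^s\big(w(s,z)-w(s,z_q)\big)\to-2p\qquad(s\to\infty).
\end{equation}
For given $q$, relation \eqref{eq:2star} determines $p$ from $z$. It also
determines $z$ from $p$. Indeed, the difference of two such labels has
$|U(s)|+|W(s)|\to0$, so $U(0)=W(0)=0$ by Lemma \ref{lem:ode}(a) and Proposition
\ref{prop:decay}.

First take $z_n=z\in S$ and $q=a(z)$. We conclude that $\Psi_t(z)$ converges to
the limit \eqref{eq:limit}. Next take $(q_n,p_n)=(q,p)\in\cG\times\R$. We
conclude that $\Psi_t^{-1}(q,p)$ converges to a point $\Omega(q,p)\in S$. Both
limits are characterized by \eqref{eq:2star}, so $\Omega=\Psi^{-1}$.

For open $O$, Fatou's lemma gives
$|\Psi^{-1}(O)|\le\liminf|\Psi_t^{-1}(O)|=|O|$, and likewise
$|\Omega^{-1}(O)|\le|O|$. By outer regularity the same inequalities hold for
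Borel sets. Thus neither $\Psi$ nor its inverse increases measure.
\end{proof}

\subsection{Convergence of the radiation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Existence and uniqueness are Proposition \ref{prop:wp}. Parts (i) and (ii) are
Proposition \ref{prop:cl}. Set $\mu_\infty=\mu_0\circ\Psi^{-1}$. The first
component of $\Psi$ is $a$, so the nonatomic part of $\nu$ has density
$\int\mu_\infty^2\,dp$. This proves \eqref{eq:Einf}.

Let $\varphi\in L^1\cap L^2$ vanish outside $S$, and let $\chi\in C_c(\R^2)$. By
dominated convergence,
\[
\int(\varphi\circ\Psi_t^{-1})\chi=\int\varphi\,(\chi\circ\Psi_t)
\to\int\varphi\,(\chi\circ\Psi)=\int(\varphi\circ\Psi^{-1})\chi .
\]
The functions $\varphi\circ\Psi_t^{-1}$ and $\varphi\circ\Psi^{-1}$ have the
same $L^2$ norm, so the convergence is strong in $L^2$. By density it holds for
$\varphi=\one_S\mu_0$. This is \eqref{eq:scat} for $r=2$, and the other
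exponents follow by interpolation with $L^\infty$.
\end{proof}

\subsection{The explicit correction}

\begin{proof}[Proof of Theorem \ref{thm:2}(i)]
Let $z\in S$ and $q=a(z)$, and assume that $E_\infty$ is differentiable at $q$.
This excludes only a null set of $q$. Write
$(\Phi_t^{\Gamma_0})^{-1}Z_t(z)=(a_t(z),\tilde p_t(z))$. Then
\[
2\tilde p_t=a_t-e^tw-\lambda(e^t-e^{-t})E_\infty(a_t).
\]
By \eqref{eq:uw} and \eqref{eq:Econv}, $e^t(a_t-q)\to-\lambda E_\infty(q)$.
Using \eqref{eq:uw} once more, we find
\begin{equation}\label{eq:ptilde}
2\tilde p_t(z)=q-(x-v)-\lambda E_\infty(q)+\lambda^2E_\infty(q)E_\infty'(q)
+\lambda\int_0^te^s\big(G(s,z)-E_\infty(q)\big)ds+o(1).
\end{equation}
We show that the integral converges. By Proposition \ref{prop:decay}, there is
$T=T(q)$ with $\int_T^\infty|k_{z,z'}|\le\frac14$ for all $z'=(x',v')$. In the
notation of Lemma \ref{lem:ode}(c),
\begin{equation}\label{eq:wrong}
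\begin{gathered}
G(s,z)-E_\infty(q)=\frac12\int\big(\sgn D(s)-\sgn A\big)f_0(z')\,dz',\\
A=q-a(z'),\qquad B=-(x'-v')+\cO_z(1).
\end{gathered}
\end{equation}
Here $A\ne0$ for a.e.\ $z'$. For $s\ge T$ the integrand vanishes unless
$e^{2s}\le2|B|/|A|$. Therefore
\begin{equation}\label{eq:Gint}
\int_T^\infty e^s|G(s,z)-E_\infty(q)|\,ds
\les_z\int\frac{\la x'-v'\ra^{1/2}}{|q-a(z')|^{1/2}}f_0(z')\,dz' .
\end{equation}
Since $|a(z')-x'-v'|\le\Lambda/2$, we have
$\int_{-R}^R|q-a(z')|^{-1/2}dq\les_R\la x'+v'\ra^{-1/2}$. By \eqref{eq:half},
the integral on the right of \eqref{eq:Gint} is finite for a.e.\ $q$.

Thus $\tilde p_t(z)$ has a limit $\tilde p(z)$ for all $z$ such that $a(z)$ lies
in a certain subset of $\cG$ of full measure. If $\Psi(z)=(q,p)$, then
\eqref{eq:ptilde}, \eqref{eq:uw} and \eqref{eq:limit} give
$\tilde p(z)=p+\tilde p(z_q)$. Hence $(\Phi_t^{\Gamma_0})^{-1}\circ Z_t$
converges a.e.\ on $S$ to the composition of $\Psi$ with a translation in $p$.
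This limit is again a measure-preserving bijection up to null sets, and the
proof of Theorem \ref{thm:1} applies to it.

The weight in \eqref{eq:half} is
$\cO(1+\la v\ra^{1/2}\one_{|x+v|\le|v|})$. This gives the two sufficient
conditions.
\end{proof}

\section{Uniform convergence}\label{sec:unif}

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
We first show that \eqref{eq:range} implies $N=0$. By Theorem \ref{thm:1}(ii),
only the case $\lambda<0$, $\lambda^2Mh=c_*$ needs comment. A cluster would then
carry all the mass, and $f_0$ would take only the values $0$ and $h$. This is
impossible for a nonzero continuous integrable function.

Next suppose that $N\ge1$. Choose $\delta>0$ and a set $S'\subset\cC_1$ of
positive measure on which $|\mu_0|\ge\delta$. For any $\Gamma$, the set
$(\Phi^\Gamma_t)^{-1}Z_t(S')$ has measure $|S'|$ and lies in the strip
$|q-a_1|\le\Lambda e^{-t}$. For large $t$, a uniform limit would have modulus at
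least $\delta/2$ on this set. Since the strips shrink to a line, the limit
cannot belong to $L^2$.

It remains to prove \eqref{eq:unif} when $N=0$.

\smallskip\noindent\textbf{Step 1. The linearized flow.}
On bounded time intervals, $f(t,x,v)\les\la v\cosh t-x\sinh t\ra^{-6}$ by
\eqref{eq:uw}. So $\rho$ is bounded and continuous there, and $Z_t^{\pm1}$ are
$C^1$ with bounded derivatives. It follows that
$|\nabla f|\les\la v\cosh t-x\sinh t\ra^{-4}$, that $\pr_x\rho$ is bounded and
continuous, and that $Z_t$ is $C^2$.

Fix $T$ as in Lemma \ref{lem:holder} with $K=\R$, and take $t\ge T$ from now on.
We regard $\mu_0,f_0,a,X,V,u,w,G$ as functions of the labels $(\xi,\eta)$ in
\eqref{eq:xieta}, and subscripts $\xi,\eta$ denote derivatives. In these labels
$|\mu_0|\les\la\eta\ra^{-3}$ and $|\nabla\mu_0|\les\la\eta\ra^{-1}$.

Integrating in $\eta$, Lemma \ref{lem:holder} gives $\nu(I)\les|I|^{1/2}$. Hence
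all $q$ are regular and $\sup_qC_q<\infty$. Let $z'\to z$ in Lemma
\ref{lem:holder} and in Proposition \ref{prop:decay}. By Fatou's lemma,
$k=\lambda\rho(t,X)$ satisfies
\[
\int_T^\infty|k|\,dt\les1,\qquad\int_n^{n+1}|k|\,dt\le\frac1{10}\quad(n\ge T),
\]
uniformly in the label. Lemma \ref{lem:ode}(b) applies to $J=X_\xi$ and shows
that $\dot J/J-1$ has a uniformly bounded integral. So $J\simeq\dot J\simeq e^t$.
Also, by Gr\"onwall's inequality, every solution of $\ddot Y=(1+k)Y+g$ obeys
\begin{equation}\label{eq:lin}
|Y(t)|+|\dot Y(t)|\les e^t\Big(|Y(T)|+|\dot Y(T)|+\int_T^te^{-s}|g|\,ds\Big).
\end{equation}

\smallskip\noindent\textbf{Step 2. Decomposition into streams.}
For each $\eta$, the map $\xi\mapsto X$ is a diffeomorphism of $\R$. Define
$\rho^\eta(t,X)=f_0/J$ and $v^\eta(t,X)=V$. Then
\[
\rho=\int\rho^\eta\,d\eta,\qquad\pr_tE=-\int v^\eta\rho^\eta\,d\eta,\qquad
0\le\rho^\eta\les e^{-t}\la\eta\ra^{-6}.
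\]
Let $\beta(t)=e^{2t}\|\pr_x\rho(t)\|_\infty$. The function $J_\xi$ solves the
linear equation above with zero data and $g=\lambda J^2\pr_x\rho$. Thus
$|J_\xi|\les e^t\int_T^te^{-s}\beta\,ds$, and
\[
|\pr_x\rho^\eta|=\Big|\frac{\pr_\xi f_0}{J^2}-\frac{f_0J_\xi}{J^3}\Big|
\les e^{-2t}\la\eta\ra^{-4}\Big(1+\int_T^te^{-s}\beta\,ds\Big).
\]
Integrating in $\eta$ and applying Gr\"onwall's inequality gives $\beta\les1$.
Hence $|J_\xi|\les e^t$ and $|\pr_x\rho^\eta|\les e^{-2t}\la\eta\ra^{-4}$. The
functions $q\mapsto E(t,\frac12e^tq)$ are now bounded in $W^{2,\infty}$. By
\eqref{eq:Econv}, $\rho_\infty=E_\infty'$ is bounded and Lipschitz.

The flow preserves area, so at fixed $x$ we have
$\pr_\eta v^\eta=V_\eta-X_\eta\dot J/J=1/J$. Consequently
$\pr_x\pr_\eta v^\eta=-J_\xi/J^3$, and
\[
|v^\eta-v^{\eta'}|\les e^{-t}|\eta-\eta'|,\qquad
|\pr_x(v^\eta-v^{\eta'})|\les e^{-2t}|\eta-\eta'| .
\]
Since
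\[
\pr_tG=\int\big[(v^\eta-v^{\eta'})\rho^{\eta'}\big](t,X)\,d\eta',
\]
we obtain $|\pr_tG|+|\pr_tG_\xi|\les e^{-2t}\la\eta\ra$. Also $G_\xi=\rho J$ is
bounded. As $a=\xi+\eta+\lambda\int_T^\infty e^{-s}G\,ds$, the derivative
$a_\xi$ exists and is bounded. Since $G\to E_\infty(a)$, integration from $t$ to
$\infty$ gives
\begin{equation}\label{eq:G}
G=E_\infty(a)+\cO(e^{-2t}\la\eta\ra),\qquad
G_\xi=\rho_\infty(a)a_\xi+\cO(e^{-2t}\la\eta\ra).
\end{equation}
We insert these bounds into the first formula in \eqref{eq:uw} and into
$w=e^{-t}(\xi-\eta)-\lambda\int_T^te^{s-t}G\,ds$. This gives $|w_\xi|\les1$ and
\begin{equation}\label{eq:exp}
\begin{gathered}
u_\xi=e^ta_\xi+\cO(1),\qquad
w_\xi=-\lambda\rho_\infty(a)a_\xi+\cO(e^{-t}\la\eta\ra),\\
a-a_t=\lambda e^{-t}E_\infty(a)+\cO(e^{-3t}\la\eta\ra).
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 3. The cancellation.}
Fix $(q,p)$, and let $(\xi(t),\eta(t))$ be the label of the particle located at
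$\Phi^{\Gamma_0}_t(q,p)$ at time $t$. That is,
\[
u=e^tq,\qquad w=e^{-t}(q-2p)-\lambda(1-e^{-2t})E_\infty(q).
\]
Differentiating in $t$, we get
\begin{equation}\label{eq:sys}
u_\xi\dot\xi+u_\eta\dot\eta=-\lambda G,\qquad
w_\xi\dot\xi+w_\eta\dot\eta=\lambda\big[G-(1+e^{-2t})E_\infty(q)\big].
\end{equation}
Here $a_t=q$, $|a-q|\les e^{-t}$, and $\rho_\infty$ is Lipschitz. By
\eqref{eq:G} and \eqref{eq:exp}, the bracket in \eqref{eq:sys} equals
$\lambda e^{-t}\rho_\infty(a)E_\infty(a)+\cO(e^{-2t}\la\eta\ra)$. The system has
determinant $-2$, so
\begin{align*}
-2\dot\eta&=\lambda u_\xi\big[G-(1+e^{-2t})E_\infty(q)\big]+\lambda Gw_\xi\\
&=\lambda^2a_\xi\rho_\infty(a)E_\infty(a)-\lambda^2a_\xi\rho_\infty(a)E_\infty(a)
+\cO(e^{-t}\la\eta\ra)=\cO(e^{-t}\la\eta\ra).
\end{align*}
We have $u_\xi=J+\dot J\simeq e^t$, and $|u_\eta|\les e^t$ by \eqref{eq:lin}.
The first equation in \eqref{eq:sys} then gives $|\dot\xi|\les e^{-t}\la\eta\ra$.
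Therefore
\[
\Big|\frac d{dt}\mu\big(t,\Phi_t^{\Gamma_0}(q,p)\big)\Big|
\le|\nabla\mu_0(\xi,\eta)|\,(|\dot\xi|+|\dot\eta|)\les e^{-t}
\]
uniformly in $(q,p)$. So $\mu(t)\circ\Phi_t^{\Gamma_0}$ converges uniformly at
rate $e^{-t}$. By part (i) the limit is $\mu_\infty$, and
$E_\infty=E[\mu_\infty]$.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:3}]
In this proof, $\chi:\R\to[0,1]$ is a smooth function equal to $0$ on
$(-\infty,0]$ and to $1$ on $[1,\infty)$.

(i) By \eqref{eq:scale} we may take $\lambda=-1$. Let $\varphi$ be either
$\one_{(0,\infty)}$ or $\chi(\cdot/\varepsilon)$, and put
$\varrho(y)=\int\varphi^2(y-v^2/2)\,dv$. For $r\ge3/2$, consider the even
solution of
\[
y''=1-\varrho(y),\qquad y(0)=r^2/8,\qquad y'(0)=0,
\]
and suppose that it first vanishes at $x=\pm L$. Set
\[
\mu_*(x,v)=\one_{|x|\le L}\,\varphi\big(y(x)-v^2/2\big).
\]
On $[-L,L]$ we have $y'=x-E[\mu_*]$. So $y(x)-v^2/2$ is constant along
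characteristics, and $\mu_*$ is stationary. Its mass is
\begin{equation}\label{eq:mass}
2\int_0^{r^2/8}\frac{\varrho(y)\,dy}{|y'|},\qquad
(y')^2=2\int_y^{r^2/8}(\varrho-1).
\end{equation}

If $\varphi=\one_{(0,\infty)}$, then $\varrho=\sqrt{8y}$ and
$(y')^2=\frac14Q_r(\varrho)$. Hence
$L=\frac12\int_0^r\varrho\,Q_r^{-1/2}d\varrho$ is finite and the mass is
$\cM(r)$. Choose $r$ with $\cM(r)=c_*$, and choose $b_1,\dots,b_N$ with
$b_{i+1}-b_i>2L$. Let
\[
x_i(t)=b_i\cosh t+E_i,\qquad E_i=\tfrac12c_*(2i-N-1).
\]
The functions $\mu_*(x-x_i(t),v-\dot x_i(t))$ have disjoint spatial supports. On
the $i$th support the other terms generate the constant field $E_i$, and
$\ddot x_i=x_i-E_i$. The sum is therefore a solution. It has $N$ clusters, with
$h=1$ and $M=Nc_*$.

Given $c>c_*$, use the continuity of $\cM$ to choose $r>3/2$ with $\cM(r)<c$.
For $\varphi=\one_{(0,\infty)}$ we then have $(y')^2\gtrsim r^2/8-y$ on
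$[0,r^2/8]$. For $\varphi=\chi(\cdot/\varepsilon)$, the function $\varrho$
converges uniformly to $\sqrt{8y}$ as $\varepsilon\to0$, so this lower bound
persists for small $\varepsilon$. Then $y$ crosses zero transversally and
$\mu_*\in C_c^\infty$. By dominated convergence in \eqref{eq:mass}, its mass
tends to $\cM(r)<c$.

(ii) Take a nonzero $\zeta\in C_c^\infty(-1,1)$, and let $\mu_0=\mu_1+\mu_2$
with
\[
\mu_1=\zeta(x+v-L)\,\zeta(x-v),\qquad
\mu_2=\zeta(x+v)\,\chi(x-v)\la x-v\ra^{-3/4}.
\]
The stated moments are finite. For $L\ge2$ the mass does not depend on $L$, so
we can take $L=\Lambda+3$. Since $\lambda>0$ we have $N=0$, and
\eqref{eq:ptilde} and \eqref{eq:wrong} hold for a.e.\ $z$.

Let $z\in\operatorname{supp}\mu_1$. By the argument for \eqref{eq:Gint}, for
a.e.\ such $z$ the contribution of $\mu_1$ to $e^s(G-E_\infty(q))$ is integrable
in $s$. For $z'\in\operatorname{supp}\mu_2$ we have $1\le A\le2\Lambda+5$, so
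the integrand in \eqref{eq:wrong} is nonpositive. By Lemma \ref{lem:ode}(c),
$\sgn D(s)=-1$ as soon as $x'-v'\ge C_ze^{2s}$. These labels have mass
$\gtrsim_ze^{-s}$. Hence the integral in \eqref{eq:ptilde} tends to $-\infty$,
and $\tilde p_t(z)\to-\infty$ on a set of positive mass. So
$\mu^2(t)\circ\Phi_t^{\Gamma_0}$ is not tight as $t\to\infty$, which rules out
convergence in $L^2$.
\end{proof}

\appendix
\section{Construction and uniqueness of solutions}\label{app}

\begin{proposition}\label{prop:wp}
For $\lambda\in\R$ and $\mu_0\in L^2\cap L^\infty$, equation \eqref{eq:VP} has a
unique global solution. Each $Z_t$ is bi-Lipschitz.
\end{proposition}

\begin{proof}
Fix $T>0$. Below, $C_T$ depends only on $T$ and on upper bounds for $|\lambda|$,
$M$ and $h$. For any solution, \eqref{eq:D}, Lemma \ref{lem:k} and Gr\"onwall's
inequality show that $Z_t^{\pm1}$ have Lipschitz constants at most $C_T$ for
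$t\le T$.

Consider two solutions, with densities $f$ and $\tilde f$, and put
\[
\varepsilon=\|f_0-\tilde f_0\|_{L^1},\qquad
d(t)=\sup_{s\le t}\sup_z|X(s,z)-\tilde X(s,z)| .
\]
The function $d$ is finite because the fields are bounded. For $s\le\tau$, the
signs of $X(s,z)-X(s,z')$ and $\tilde X(s,z)-\tilde X(s,z')$ agree unless
$|X(s,z)-X(s,z')|\le2d(\tau)$. Hence
\[
|G-\tilde G|(s,z)\le\frac\varepsilon2+\int_{|y-X(s,z)|\le2d(\tau)}\rho(s,y)\,dy .
\]
Lemma \ref{lem:smooth} gives
$\int_0^\tau|G-\tilde G|\,ds\le C_T(\varepsilon+d(\tau))$. Since
$X-\tilde X=\lambda\int_0^t\sinh(t-s)(G-\tilde G)\,ds$, it follows that
$d(t)\le C_T\int_0^t(\varepsilon+d(\tau))\,d\tau$. By Gr\"onwall's inequality
and the corresponding formula for $V-\tilde V$,
\begin{equation}\label{eq:stab}
\sup_{t\le T}\|Z_t-\tilde Z_t\|_{L^\infty}\le C_T\|f_0-\tilde f_0\|_{L^1}.
\end{equation}
This proves uniqueness.

For existence we use \cite[Proposition A.1]{H26}. For either sign of $\lambda$,
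it shows that data in $C_c^\infty$ give global classical solutions, with
$\pr_xE$ bounded on bounded time intervals. (For $\lambda=0$ the solution is
explicit.) Choose uniformly bounded $\mu_0^n\in C_c^\infty$ converging to
$\mu_0$ in $L^2$. By \eqref{eq:stab}, the flows $Z^n$ converge uniformly on
$[0,T]\times\R^2$. They are uniformly bi-Lipschitz and preserve measure, so the
limit $Z_t$ is a measure-preserving bi-Lipschitz homeomorphism. In particular
$\{z':X(t,z')=X(t,z)\}$ is a null set. By dominated convergence,
\[
G^n(t,z)\to\frac12\int\sgn\big(X(t,z)-X(t,z')\big)f_0(z')\,dz' .
\]
We can thus pass to the limit in the integrated characteristic equations.
\end{proof}

\end{document}
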